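\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\phiFB}{\phi^{FB}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Contracting for Information with Many Cost Types:\\ Sharp Bounds on Over- and Underinvestment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal buys information from a researcher who can make a hidden investment before privately learning his cost. \citet{wang2026} shows that the optimal contract never induces excessive investment with two cost types, and gives a three-type example in which it does. We solve the model for any number $n$ of types. For $n\ge3$, the principal's investment cutoff differs from the first-best cutoff by at most $(1-\frac1{n-1})^{n-1}<1/e$ times the value of full information. The constant is best possible in both directions, even with two states and mutual-information costs, and the ratio of the two cutoffs is unbounded. We also give a necessary and sufficient condition on the type distributions for overinvestment to be possible.
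\end{abstract}

\newpage
\section{Introduction}\label{sec:intro}

An organization that commissions research also shapes how researchers prepare for it. If the terms on offer reward low costs generously, a researcher has reason to spend on equipment and methods in advance. Such spending is rarely observed, so the only way to encourage it is through the rents that the contract leaves to different cost types. Rents are expensive, and one might expect too little investment as a result.

\citet{wang2026} studies this question in a model of contracting for information. A principal posts a menu of experiments and payments. A researcher decides whether to sink a cost $\phi$ that improves the distribution of his cost type, learns the type, and picks from the menu. Investment is induced when $\phi$ is at most a cutoff $\phi_I$, and it is efficient when $\phi$ is at most a cutoff $\phiFB$. For two types, Wang characterizes the optimal contract and proves that $\phi_I\le\phiFB$. For three types, Wang gives an example in which $\phiFB\approx0.295$ and $\phi_I\ge0.297$. This leaves three questions about the model with more than two types. What is the optimal contract? How far can investment be from the first best? Which investment technologies can lead to overinvestment?

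We answer all three for every finite number $n$ of types. The analysis rests on treating a contract as a price for each successive unit of information cost. This gives an exact formula for the wedge $\phi_I-\phiFB$ (Proposition~\ref{prop:wedge}). In the optimal contract, each type's experiment solves an information-design problem at an explicit multiplier (Proposition~\ref{prop:contract}).

Our main result determines how large the wedge can be (Proposition~\ref{prop:bounds}). Let $\bar V$ be the value of full information and $V_g$ the principal's gain from contracting when investment is impossible. For $n\ge3$,
\begin{equation}\label{eq:headline}
  |\phi_I-\phiFB|\le\Bigl(1-\frac1{n-1}\Bigr)^{n-1}\bar V
  \qquad\text{and}\qquad
  |\phi_I-\phiFB|\le(n-2)V_g .
\end{equation}
Neither constant can be improved, for either sign of the wedge. The first equals $1/4$ for three types and rises to $1/e$. At $n=2$ the bound on overinvestment is zero, which is Wang's theorem. From three types on, the worst overinvestment is exactly as large as the worst underinvestment, and the principal may induce an investment that costs an arbitrary multiple of its first-best benefit. For likelihood-ratio improvements with at least four types, the worst overinvestment is strictly the larger of the two (Proposition~\ref{prop:mlr}).

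Finally, we characterize when overinvestment can occur, first for given cost levels (Proposition~\ref{prop:fixed}) and then in terms of the type distributions alone (Proposition~\ref{prop:dist}). With three types the condition is short. Investment must make the worst type less likely, and it must raise the probability of the best type by more than conditioning away the worst type would.

\paragraph{Related literature.} The model, the cutoff property, and the observation that different rent gaps buy investment incentives at different rates are due to \citet{wang2026}. That paper builds on \citet{yoder2022}, who screens researchers with private costs. \citet{rappoport2017} and \citet{whitmeyer2022} study the purchase of information when the experiment is not contractible.

The timing is that of moral hazard followed by adverse selection \citep[Chapter~7]{laffont2002}. \citet{gershkov2021} study auctions in which bidders invest after the mechanism is announced. \citet{krahmer2025} studies the regulation of a firm that can covertly choose any cost distribution, and ties inefficiency to the convexity of the investment cost. We keep investment binary and ask what holds across all decision problems.

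Several of our tools are borrowed. Unit-by-unit pricing is the demand-profile method of \citet{goldman1984} and \citet{wilson1993}, and ironing is from \citet{myerson1981}. Equal-revenue distributions, which underlie Lemma~\ref{lem:stair} and the limit $1/e$, are the familiar extremal cases for a monopolist's share of surplus \citep{kremer2015,kremer2018,condorelli2020}. \citet{kremer2018} use them to bound distortions in the monopolist's own entry decision. \citet{balmaceda2016} and \citet{dutting2019} prove worst-case bounds for contracts under pure moral hazard. In our problem the party that invests is the one being screened, so the distortion can have either sign.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:analysis} states the results, Section~\ref{sec:example} works through an example, and Section~\ref{sec:conclude} discusses their scope. Proofs are in the appendix.

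\section{Model Setting}\label{sec:model}

\paragraph{Overview.} We use the model of \citet[Section~5]{wang2026}. The principal (she) has a decision problem with finitely many actions, a finite state space $\Omega$ with $|\Omega|\ge2$, and a full-support prior $p_0$. Her maximal expected utility at belief $p$ is $v(p)$. We subtract a constant so that $v(p_0)=0$. An experiment is a distribution $\tau$ of posteriors with mean $p_0$, and $X$ is the set of experiments. Write
\[
  V(\tau)=\E_\tau[v(p)],\qquad C(\tau)=\E_\tau[c(p)],
\]
where $c$ is continuous and strictly convex and $c(p_0)=0$. \emph{Mutual-information cost} is the case $c(p)=H(p_0)-H(p)$, with $H$ the entropy. Full information maximizes both $V$ and $C$, and we call the maxima $\bar V$ and $\bar C$.

The researcher (he) has one of $n\ge2$ types $\theta_1>\dots>\theta_n>0$, and type $i$ pays $\theta_iC(\tau)$ to run $\tau$. Let $\Delta_k:=\theta_{k-1}-\theta_k$ and
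\[
  K(\lambda):=\max_{\tau\in X}\{V(\tau)-\lambda C(\tau)\},\qquad K_n:=K(\theta_n)\le\bar V .
\]

\paragraph{Timeline.} The principal commits to a contract. The researcher then privately chooses whether to invest at cost $\phi\ge0$. Finally he learns his type and selects an item from the contract.

\paragraph{Methods-based contract.} A contract $z$ assigns an experiment $\chi_i$ and a payment $T_i$ to each type. Put $C_i:=C(\chi_i)$ and $U_i:=T_i-\theta_iC_i$. The feasible set $\cP$ is defined by $U_i\ge0$ and $U_i\ge T_j-\theta_iC_j$ for all $i,j$. With $y_k:=(U_k-U_{k-1})/\Delta_k$, these constraints are equivalent to
\begin{equation}\label{eq:chain}
  U_1\ge0,\qquad C_1\le y_2\le C_2\le\dots\le y_n\le C_n .
\end{equation}
The chain restates the constraints between adjacent types, and summing these gives the others.

\paragraph{Investment.} The type distribution is $g$ without investment and $g'\ne g$ with it. Both have full support. Primes always mark post-investment objects. Let $G_k:=\sum_{i\ge k}g_i$ and $G'_k:=\sum_{i\ge k}g'_i$, with $G_{n+1}=G'_{n+1}=0$. Investment lowers costs in the sense of first-order stochastic dominance (FOSD):
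\[
  d_k:=G'_k-G_k\ge0\qquad(1\le k\le n).
\]
Note that $d_1=0$. The researcher's gross gain from investing is
\[
  B(z):=\sum_i(g'_i-g_i)U_i=\sum_{k=2}^nd_k\Delta_ky_k .
\]
The ratio $\rho_k:=d_k/G'_k$ is the incentive that the $k$th rent gap provides per unit of expected rent.

\paragraph{Principal's problem.} Let $\Pi(z):=\sum_ig_i[V(\chi_i)-T_i]$, and define $\Pi'(z)$ likewise from $g'$. The values of inducing and deterring investment are
\begin{align}
  V_I(\phi)&=\max\{\Pi'(z):z\in\cP,\ B(z)\ge\phi\},\tag{P-I}\label{eq:PI}\\
  V_{NI}(\phi)&=\max\{\Pi(z):z\in\cP,\ B(z)\le\phi\},\tag{P-NI}
\end{align}
with $V_I=-\infty$ when \eqref{eq:PI} is infeasible. The principal induces investment when $V_I\ge V_{NI}$. This happens on an interval $[0,\phi_I]$ \citep[Proposition~10]{wang2026}, as will also follow from our proofs.

\paragraph{Benchmarks.} The screening value and the first-best cutoff are
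\[
  V_g:=\max_{z\in\cP}\Pi(z),\qquad \phiFB:=\sum_i(g'_i-g_i)K(\theta_i).
\]
There is \emph{overinvestment} if $\phi_I>\phiFB$ and \emph{underinvestment} if $\phi_I<\phiFB$. We do not assume that the type distributions are regular, that $K$ is differentiable, or that every type acquires information.

\section{Analysis}\label{sec:analysis}

\subsection{Pricing information by the unit}

The decision problem and the information cost affect payoffs only through the \emph{frontier}
\[
  F(s):=\max\{V(\tau):C(\tau)=s\},\qquad 0\le s\le\bar C .
\]
The set of attainable pairs $(C,V)$ is compact and convex, and it contains $(\bar C,\bar V)$. Hence $F$ is continuous, concave and non-decreasing, with $F(0)=0$. Its right derivative $r(s)\ge0$ is the marginal value of the $s$th unit of information cost. Integrals in $s$ run over $[0,\bar C]$ unless limits are shown.

An \emph{offer} $(k,P)$ pays a price $P$ for one unit, which types $k,\dots,n$ supply. The possible offers are
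\[
  (1,\theta_1),\qquad (k,P)\ \text{ with }2\le k\le n,\ \theta_k\le P\le\theta_{k-1},\qquad (n+1,\theta_n).
\]
The last is the \emph{null offer}, which no type takes. A \emph{schedule} is a step function $s\mapsto(k(s),P(s))$ from units to offers. Define
\[
  b(P):=\sum_i(g'_i-g_i)(P-\theta_i)^+,\qquad \pi(r):=\max_iG_i(r-\theta_i)^+ .
\]
Thus $b(P)$ is the investment incentive created by a unit priced at $P$. It vanishes below $\theta_n$ and has slope $d_i$ on $(\theta_i,\theta_{i-1})$, where $\theta_0:=\infty$. The quantity $\pi(r)$ is the most the principal can earn under $g$ from a unit worth $r$.

\begin{lemma}[Unit pricing]\label{lem:unit}
For every $z\in\cP$ there is a schedule such that
\[
  B(z)=\int b(P(s))\,ds,\quad
  \Pi(z)\le\int G_{k(s)}[r(s)-P(s)]\,ds,\quad
  \Pi'(z)\le\int G'_{k(s)}[r(s)-P(s)]\,ds .
\]
For every schedule with $k(s)$ non-decreasing, some $z\in\cP$ satisfies all three with equality. Moreover,
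\begin{equation}\label{eq:bench}
  V_g=\int\pi(r(s))\,ds,\qquad K_n=\int(r(s)-\theta_n)^+ds,\qquad \phiFB=\int b(r(s))\,ds,
\end{equation}
and for every $\kappa\ge0$,
\begin{equation}\label{eq:J}
  J(\kappa):=\max_{z\in\cP}\{B(z)+\kappa\Pi'(z)\}=\int\max_{(k,P)}\bigl\{b(P)+\kappa G'_k[r(s)-P]\bigr\}\,ds .
\end{equation}
\end{lemma}
\begin{proof}See Appendix~\ref{app:unit}.\end{proof}

By \eqref{eq:bench}, pricing each unit at its marginal value gives first-best investment incentives. We score an offer by the incentive it adds to that benchmark and the profit it adds to $\pi(r)$:
\[
  \Gamma_\kappa(r;k,P):=b(P)-b(r)+\kappa\bigl[G'_k(r-P)-\pi(r)\bigr],\qquad
  E_\kappa(r):=\max_{(k,P)}\Gamma_\kappa(r;k,P).
\]
The function $E_\kappa$ depends only on $(\theta,g,g')$.

\begin{proposition}[Exact investment wedge]\label{prop:wedge}
The cutoff is $\phi_I=\max\{B(z):z\in\cP,\ \Pi'(z)\ge V_g\}$, and $V_{NI}(\phi)=V_g$ for $\phi\ge\phi_I$. Furthermore,
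\begin{equation}\label{eq:wedge}
  \phi_I-\phiFB=\inf_{\kappa\ge0}\int E_\kappa(r(s))\,ds .
\end{equation}
\end{proposition}
\begin{proof}See Appendix~\ref{app:wedge}.\end{proof}

With two types, $E_{\rho_2}(r)=\rho_2[(r-\theta_1)^+-\pi(r)]$. Taking $\kappa=\rho_2$ gives $\phiFB-\phi_I\ge\rho_2[V_g-K(\theta_1)]$, the expression in Proposition~5 of \citet{wang2026}.

Above the cutoff, the principal uses an optimal screening contract for $g$. To describe her contract below it, fix $m\ge0$. Put $w_k:=\Delta_k(G'_k-md_k)$ for $2\le k\le n$ and $w_1=w_{n+1}:=0$, and define
\[
  \lambda_i:=\theta_i+\frac{\max\{w_{i+1},0\}+\min\{w_i,0\}}{g'_i}.
\]
To iron these multipliers, take the least concave majorant of the points $(\sum_{i\le j}g'_i,\sum_{i\le j}g'_i\lambda_i)$, $0\le j\le n$. Let $\bar\lambda_i$ be its slope between points $i-1$ and $i$, and let $R_j\ge0$ be its height above point $j$.

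\begin{proposition}[Optimal contracts]\label{prop:contract}
For each $\phi\le\phi_I$ there is an $m\ge0$ such that $z\in\cP$ solves \eqref{eq:PI} if and only if:
\begin{enumerate}[label=\arabic*.]
  \item $\chi_i\in\argmax_{\tau\in X}\{V(\tau)-\bar\lambda_iC(\tau)\}$ for every $i$, and $C_j=C_{j+1}$ whenever $R_j>0$;
  \item $U_1=0$, $y_k=C_{k-1}$ whenever $m\rho_k<1$, and $y_k=C_k$ whenever $m\rho_k>1$;
  \item $B(z)\ge\phi$, with equality if $m>0$.
\end{enumerate}
\end{proposition}
\begin{proof}See Appendix~\ref{app:contract}.\end{proof}

The principal thus ranks the rent gaps by $\rho_k$. Gaps above a threshold are as wide as truthful reporting allows, and gaps below it are as narrow as it allows.

\subsection{Sharp bounds on the investment wedge}

For an integer $h\ge1$ and $0\le a\le x$, define
\[
  \psi_h(a,x):=h\,a\Bigl[1-\Bigl(\frac ax\Bigr)^{1/h}\Bigr],
\]
with $\psi_h(0,0):=0$. Set $\psi_0:=0$.

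\begin{proposition}[Sharp bounds]\label{prop:bounds}
Fix $n\ge2$.
\begin{enumerate}[label=\arabic*.]
  \item \emph{(Bounds.)} In every environment with $n$ types,
  \begin{equation}\label{eq:main}
    -\psi_{\max\{n-2,1\}}(V_g,K_n)\ \le\ \phi_I-\phiFB\ \le\ \psi_{n-2}(V_g,K_n).
  \end{equation}
  \item \emph{(Sharpness.)} Fix $\sigma\in(0,1)$ and either inequality in \eqref{eq:main}. There is a sequence of $n$-type environments, with two states and mutual-information cost, along which $K_n/\bar V\to1$, $V_g/\bar V\to\sigma$, and the slack in that inequality divided by $\bar V$ tends to zero.
  \item \emph{(No multiplicative bound.)} If $n\ge3$, the ratio $\phi_I/\phiFB$ is unbounded over such environments with $\phiFB>0$.
\end{enumerate}
\end{proposition}
\begin{proof}See Appendix~\ref{app:bounds}.\end{proof}

The function $\psi_h(\sigma,1)$ peaks at $\sigma=(\frac h{h+1})^h$, where it equals $(\frac h{h+1})^{h+1}$. Also, $\psi_h(\sigma,1)/\sigma$ increases to $h$ as $\sigma\downarrow0$. Taking $h=n-2$ gives both inequalities in \eqref{eq:headline} and shows that their constants are optimal. For two types the sharp range is $-\bar V/4\le\phi_I-\phiFB\le0$.

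Strengthening FOSD to the likelihood-ratio order improves only one side of the bound.

\begin{proposition}[Likelihood-ratio improvements]\label{prop:mlr}
Restrict attention to environments in which $g'_i/g_i$ is non-decreasing in $i$. Then $\phiFB-\phi_I\le K_n/4$, and the constant $1/4$ is optimal for every $n$. The upper bound in \eqref{eq:main} remains sharp.
\end{proposition}
\begin{proof}See Appendix~\ref{app:mlr}.\end{proof}

\subsection{When overinvestment is possible}

To provide more than first-best incentives, the principal must price some units above their value. The best rate at which this converts profit into incentives is
\begin{equation}\label{eq:kstar}
  \kappa^*:=\max\Bigl\{\frac{b(\theta_{k-1})-b(r)}{G'_k(\theta_{k-1}-r)+\pi(r)}:\ 2\le k\le n,\ \theta_n\le r\le\theta_{k-1}\Bigr\}.
\end{equation}
The denominators are positive, and $\kappa^*>0$ because $b(\theta_1)>0$. She must recover the lost profit on units priced below their value, and these provide less than first-best incentives. The next result compares the two effects.

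\begin{proposition}[Given cost levels]\label{prop:fixed}
Fix $(\theta,g,g')$. Then $\phi_I\le\phiFB$ for every decision problem and information cost if and only if
\begin{equation}\label{eq:N}\tag{N}
  b(r)-b(\theta_j)\ \ge\ \kappa^*\bigl[G'_j(r-\theta_j)-\pi(r)\bigr]\qquad\text{for all $j$ and all $r>\theta_j$.}
\end{equation}
If \eqref{eq:N} fails, overinvestment occurs in some problem with two states and mutual-information cost.
\end{proposition}
\begin{proof}See Appendix~\ref{app:fixed}.\end{proof}

Since $b$ and $\pi$ are piecewise linear, checking \eqref{eq:N} is a finite computation. We can also eliminate the cost levels. For $1\le l\le j\le n$, define
\[
  L_{lj}:=\int_0^1\min\{d_i:\ l\le i\le j,\ xG_i\le G_j\}\,dx .
\]

\begin{proposition}[A condition on the distributions]\label{prop:dist}
Fix $(g,g')$. Then $\phi_I\le\phiFB$ for all cost levels, decision problems and information costs if and only if, for every $k\in\{2,\dots,n\}$,
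\begin{equation}\label{eq:D}\tag{D}
  \rho_kd_j\le L_{1j}\quad\text{for all }j<k,
  \qquad
  \rho_kd_j\le L_{kj}\quad\text{for all }j\ge k .
\end{equation}
For $n=2$, condition \eqref{eq:D} always holds. For $n=3$, it fails if and only if
\begin{equation}\label{eq:three}
  g'_1<g_1\qquad\text{and}\qquad g'_3>\frac{g_3}{g_2+g_3}.
\end{equation}
\end{proposition}
\begin{proof}See Appendix~\ref{app:dist}.\end{proof}

\begin{remark}[Both cases arise for every $n\ge3$]
Suppose that investment takes probability only from the worst type, so that $d_2\ge\dots\ge d_n$. Then $L_{1j}=d_j(1-G_j)$, and $L_{kj}=d_j$ for $k\ge2$. Condition \eqref{eq:D} reduces to $G'_k\le G_k/(1-g_1)$ for all $k\ge3$.
\end{remark}

\section{An Example: Padded Experiments}\label{sec:example}

A three-type example shows how the upper bound is approached. Let
\[
  \theta=(52,2,1),\qquad g=(0.50,0.49,0.01),\qquad g'=(0.01,0.01,0.98).
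\]
The frontier has slope $102$ on $[0,1]$ and slope $1$ on $[1,51]$. The first unit is valuable, while the other fifty only cover the cost of the best type. Lemma~\ref{lem:real} shows that, up to scale, this frontier is a limit of binary-state problems with mutual-information cost.

The first-best surpluses are $(50,100,101)$, so $\phiFB=25.47$. The screening value is $V_g=\pi(102)=50$. Consider the contract
\[
  (C_1,C_2,C_3)=(0,1,51),\qquad (T_1,T_2,T_3)=(0,2,102).
\]
Its rents are $(0,0,51)$, and it satisfies \eqref{eq:chain}. It gives $B=0.97\cdot51=49.47$ and $\Pi'=0.01\cdot100+0.98\cdot50=V_g$. Proposition~\ref{prop:wedge} therefore gives $\phi_I\ge49.47$. At $\kappa=97/98$ we have $E_\kappa(1)=0$ and $E_\kappa(102)=\Gamma_\kappa(102;2,2)=24$, so \eqref{eq:wedge} gives the reverse inequality. Hence
\[
  \phi_I=49.47,\qquad \phi_I-\phiFB=24,\qquad \psi_1(V_g,K_3)\approx25.25 .
\]

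The principal induces investment at almost twice the efficient cutoff. She pads the best type's experiment with information that creates no surplus. The padding allows a large payment to type~3 that type~2 does not want to claim, and this payment rewards investment. She is willing to make it because investment nearly removes type~1, which lets her buy the valuable unit at price $2$ with little risk of going without it.

\section{Concluding Remarks}\label{sec:conclude}

With two cost types, hidden investment is distorted in one direction only. With three or more, the largest possible distortions in the two directions are equal, and condition \eqref{eq:D} identifies the technologies for which the two-type conclusion still holds.

\paragraph{Scope.} The bounds are sharp over the class of all environments, and our extremal binary-state problems use skewed priors and many actions. Smaller constants may apply to a fixed prior or action set. In any given environment, \eqref{eq:wedge} gives the exact wedge. Like \citet{wang2026}, we assume that investment is binary and is an FOSD improvement. The proofs use both assumptions.

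\paragraph{Takeaways.} The arguments use information acquisition only through the concave frontier $F$. The bounds therefore also cover the procurement of an ordinary good with concave benefits and linear costs. In both settings, the fact that a buyer willingly pays enough to induce an investment does not show that the investment is efficient.

\newpage
\appendix

\section{Auxiliary Results}\label{app:aux}

A \emph{staircase with at most $h+1$ steps} on $(0,\bar x]$ is a function $Q:(0,\bar x]\to[0,1]$ for which there are $0\le t_0\le\dots\le t_h\le\bar x$ such that $Q$ is constant on $(0,t_0]$ and on each $(t_{j-1},t_j]$, and is zero beyond $t_h$.

\begin{lemma}[Area under a staircase]\label{lem:stair}
Let $h\ge0$ and $0<a\le\bar x$. If such a staircase satisfies $xQ(x)\le a$ for all $x$, then $\int_0^{\bar x}Q\le a+\psi_h(a,\bar x)$.
\end{lemma}
\begin{proof}
Put $u_j:=\max\{t_j,a\}$. Either $u_0=a$ or $Q$ is constant on $(0,u_0]$, and in both cases $\int_0^{u_0}Q\le a$. This settles $h=0$. On each nonempty $(u_{j-1},u_j]$, the function $Q$ is a constant no larger than $a/u_j$. By the inequality of arithmetic and geometric means, the remaining area is at most
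\[
  a\sum_{j=1}^h\Bigl(1-\frac{u_{j-1}}{u_j}\Bigr)\le ah\Bigl[1-\Bigl(\frac{u_0}{u_h}\Bigr)^{1/h}\Bigr]\le\psi_h(a,\bar x).\qedhere
\]
\end{proof}

For the constructions, we call any continuous, concave, non-decreasing $F:[0,\bar C]\to\mathbb R$ with $F(0)=0$ a frontier. It defines a contracting problem whose experiments are the pairs $(C,V)$ with $0\le V\le F(C)$. The proofs of Lemma~\ref{lem:unit} and Proposition~\ref{prop:wedge} apply to this problem unchanged, and they do not use the next lemma.

\begin{lemma}[Realizing a frontier]\label{lem:real}
Fix $(\theta,g,g')$ and a piecewise-linear frontier $F$. There is a sequence of finite-action, binary-state problems with mutual-information cost such that, after multiplying $V_g,K_n,\bar V,\phiFB,\phi_I$ in each problem by a common positive factor:
\begin{enumerate}[label=(\roman*)]
  \item $V_g$, $K_n$, $\bar V$ and $\phiFB$ converge to their values under $F$;
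  \item $\limsup\phi_I$ is at most the cutoff under $F$;
  \item $\liminf\phi_I\ge\int b(P(s))\,ds$ for every schedule that satisfies $\int G'_{k(s)}[r(s)-P(s)]\,ds>V_g$ under $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing a frontier $F$ by $aF(\cdot/a)$ multiplies all five quantities by $a$. We may therefore assume that the domain of $F$ is $[0,1]$. Write $F(t)=\sum_j\alpha_j\min\{t,t_j\}$ with $\alpha_j\ge0$ and $t_j\in(0,1]$, and let $\bar\alpha:=\sum_j\alpha_j$.

\emph{Step 1: approximate the frontier.} Identify beliefs with $x\in[0,1]$. Let the prior be $p$, so that $c(x)=H(p)-H(x)$ and $\bar C=H(p)$. Put $\eta_j:=\exp[-(1-t_j)H(p)/p]\in(0,1]$. Let $c_j$ equal $c$ on $[0,\eta_j]$ and follow the tangent of $c$ beyond it:
\[
  c_j(x)=H(p)+x\ln\eta_j+(1-x)\ln(1-\eta_j)\qquad(x>\eta_j).
\]
Then $c_j$ is convex and $c_j\le c$. Its expectation under full information is $H(p)+p\ln\eta_j=t_jH(p)$. Thus every experiment satisfies
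\[
  \E_\tau[c_j]\le\min\{C(\tau),t_jH(p)\}.
\]

Let $\tau_\zeta$ be the experiment with posteriors $\{0,\zeta\}$, for $\zeta\in[p,1]$. Its cost moves continuously from $0$ to $H(p)$. If $\zeta\le\eta_j$, then $\E_{\tau_\zeta}[c_j]=C(\tau_\zeta)$. If $\zeta>\eta_j$, then
\[
  \E_{\tau_\zeta}[c_j]=t_jH(p)+p\,\frac{1-\zeta}{\zeta}\ln(1-\eta_j)\ge t_jH(p)-p,
\]
because $-\ln(1-\eta_j)\le\eta_j/(1-\eta_j)$. So $\tau_\zeta$ comes within $p$ of the upper bound for all $j$ at once.

It follows that the frontier generated by the convex function $\tilde v:=\sum_j\alpha_jc_j$ is within $\bar\alpha p$ of $H(p)F(\cdot/H(p))$. In particular $|\tilde v(p)|\le\bar\alpha p$. Approximate $\tilde v$ uniformly within $p$ by a maximum of finitely many affine functions, and subtract its value at the prior. The result is the value function of a finite decision problem. Its frontier, rescaled to $[0,1]$, is within $\delta:=2(\bar\alpha+1)p/H(p)$ of $F$. As $p\to0$, we have $\delta\to0$.

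\emph{Step 2: pass to the limit.} Neither $B$ nor the set of feasible $(C_i,T_i)_i$ depends on the frontier. Changing the frontier by at most $\delta$ therefore changes $V_g$, $\bar V$ and each $K(\theta_i)$ by at most $\delta$, and $J(\kappa)$ by at most $\kappa\delta$. This gives (i). By Proposition~\ref{prop:wedge}, $\phi_I=\inf_\kappa[J(\kappa)-\kappa V_g]$. Each term of the infimum converges, which gives (ii). If the inequality in (iii) holds with slack $\gamma>0$, then \eqref{eq:J} shows that the approximating problem satisfies
\[
  J(\kappa)-\kappa V_g\ge\int b(P(s))\,ds+\kappa(\gamma-2\delta)\qquad\text{for all }\kappa\ge0 .
\]
This gives (iii) once $2\delta\le\gamma$.
\end{proof}

\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:unit}}\label{app:unit}
\begin{proof}
Take $z\in\cP$. Using \eqref{eq:chain}, assign the offer $(1,\theta_1)$ to $[0,C_1)$, the offer $(k,\theta_{k-1})$ to $[C_{k-1},y_k)$, the offer $(k,\theta_k)$ to $[y_k,C_k)$, and the null offer to $[C_n,\bar C]$. We have $T_1=U_1+\theta_1C_1$ and
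\[
  T_k-T_{k-1}=\theta_{k-1}(y_k-C_{k-1})+\theta_k(C_k-y_k),
\]
so $T_i=U_1+\int_0^{C_i}P(s)\,ds$. Also, $s<C_i$ exactly when $k(s)\le i$. On these units $P(s)\ge\theta_i$, and on the others $P(s)\le\theta_i$. Hence
\[
  U_i=U_1+\int(P(s)-\theta_i)^+ds,\qquad V(\chi_i)-T_i\le\int_{\{k(s)\le i\}}[r(s)-P(s)]\,ds .
\]
Summing with weights $g'_i-g_i$, $g_i$ and $g'_i$ gives the first claim.

Conversely, take a schedule with $k(s)$ non-decreasing. Let $C_i$ be the length of the initial interval $\{s:k(s)\le i\}$. Assign to type $i$ an experiment of cost $C_i$ and value $F(C_i)$, and pay $T_i=\int_0^{C_i}P(s)\,ds$. The function $q\mapsto\int_0^q(P(s)-\theta_i)\,ds$ vanishes at zero and is maximized at $C_i$. The contract is therefore feasible and has $U_1=0$, and the displayed relations hold with equality.

The first claim gives ``$\le$'' in \eqref{eq:J}. For the reverse inequality, fix for each $k$ an endpoint $P_k$ of its price range that maximizes $b(P)-\kappa G'_kP$. This is possible because $b$ is affine on that range. Let $k(s)$ be the smallest maximizer of $b(P_k)+\kappa G'_k[r(s)-P_k]$. Since $r(s)$ is non-increasing and $G'_k$ decreases in $k$, the index $k(s)$ is non-decreasing, and the second claim applies. The same argument with the objective $G_k(r-P)$ gives the formula for $V_g$. Finally, $K(\lambda)=\max_s\{F(s)-\lambda s\}=\int(r(s)-\lambda)^+ds$, which gives the rest of \eqref{eq:bench}.
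\end{proof}

\subsection{Proof of Proposition~\ref{prop:wedge}}\label{app:wedge}
\begin{proof}
Lowering all payments by $U_1$ preserves feasibility and $B$, so we may restrict attention to contracts with $U_1=0$. The resulting set of pairs $(B(z),\Pi'(z))$ is compact and convex.

Let $z_0$ be the optimal screening contract for $g$ constructed in Appendix~\ref{app:unit}. Each of its offers is null or has $P\le r$, so FOSD gives $\Pi'(z_0)\ge\Pi(z_0)=V_g$. Hence $\phi^*:=\max\{B(z):\Pi'(z)\ge V_g\}$ exists, and $\phi^*\ge B(z_0)\ge0$. For $\phi\le\phi^*$ we have $V_I(\phi)\ge V_g\ge V_{NI}(\phi)$. For $\phi\ge\phi^*$ the contract $z_0$ deters investment, so $V_{NI}(\phi)=V_g$. For $\phi>\phi^*$ we have $V_I(\phi)<V_g$. Thus investment is induced exactly on $[0,\phi^*]$.

By the minimax theorem,
\[
  \phi_I=\max_z\inf_{\kappa\ge0}\bigl\{B(z)+\kappa[\Pi'(z)-V_g]\bigr\}=\inf_{\kappa\ge0}\bigl[J(\kappa)-\kappa V_g\bigr].
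\]
Substituting \eqref{eq:bench} and \eqref{eq:J} gives \eqref{eq:wedge}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:contract}}\label{app:contract}
\begin{proof}
\emph{Step 1: a multiplier exists.} By Lemma~\ref{lem:unit}, the largest feasible value of $B$ is $\bar Cb(\theta_1)$. If $\phi$ is smaller, \eqref{eq:PI} is a concave program that satisfies Slater's condition. It then has a multiplier $m\ge0$ with $V_I(\phi)=\max_{z\in\cP}\{\Pi'(z)+m[B(z)-\phi]\}$.

If $\phi=\bar Cb(\theta_1)$, choose $m>0$ such that $m[b(\theta_1)-b(\theta_j)]>\theta_1$ whenever $b(\theta_j)<b(\theta_1)$. At such a price $\theta_j$, every offer satisfies $G'_k(r-\theta_j)+mb(\theta_j)<r-\theta_1+mb(\theta_1)$ for all $r\ge0$. The maximizer of $\Pi'+mB$ constructed in Appendix~\ref{app:unit} therefore has $B=\phi$, and $m$ is again a multiplier.

In both cases, the solutions of \eqref{eq:PI} are the maximizers of $\Pi'+mB$ that satisfy condition~3.

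\emph{Step 2: maximize the Lagrangian.} By \eqref{eq:chain} and summation by parts, using $g'_i(\bar\lambda_i-\lambda_i)=R_i-R_{i-1}$ and $R_0=R_n=0$,
\begin{align*}
  \Pi'(z)+mB(z)&=\sum_ig'_i[V(\chi_i)-\theta_iC_i]-U_1-\sum_{k=2}^nw_ky_k\\
  &\le\sum_ig'_i[V(\chi_i)-\lambda_iC_i]\\
  &=\sum_ig'_i[V(\chi_i)-\bar\lambda_iC_i]-\sum_{j=1}^{n-1}R_j(C_{j+1}-C_j)\ \le\ \sum_ig'_iK(\bar\lambda_i).
\end{align*}
The first inequality is an equality exactly under condition~2, and the second exactly under condition~1.

These two conditions can be met together. Choose one maximizer of $V-\bar\lambda C$ for each distinct ironed multiplier $\bar\lambda$. The $\bar\lambda_i$ are non-increasing, so the resulting costs are non-decreasing. If $R_j>0$, then $\bar\lambda_j=\bar\lambda_{j+1}$ and so $C_j=C_{j+1}$. Now choose rents that satisfy \eqref{eq:chain} and condition~2. Hence conditions 1 and~2 describe the maximizers of $\Pi'+mB$.
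\end{proof}

\subsection{Proof of Proposition~\ref{prop:bounds}}\label{app:bounds}
\begin{proof}
In Steps 1 and~2, fix $r\ge0$ and write $\pi:=\pi(r)$ and $x_i:=r-\theta_i$. Let $G(t):=\sum_{\theta_i\le t}g_i$, and define $G'(t)$ likewise. The slope of $b$ at $t$ is $G'(t)-G(t)$, and $xG(r-x)\le\pi$ for all $x\ge0$.

\emph{Step 1: for $\kappa=1-g_n$, we have $E_\kappa(r)\le\psi_{n-2}(\pi,x_n^+)$.} Consider first an offer $(k,P)$ with $P\ge r$. On $(r,P)$ the slope of $b$ is zero or equals $d_i$ for some $i\ge k$. Since $G_i\ge g_n\ge g_nG'_i$, we have $d_i\le\kappa G'_i\le\kappa G'_k$. Hence $\Gamma_\kappa(r;k,P)\le0$.

Now let $P<r$, so that $0<\pi\le x_n$, and put $a:=G'_k$. On $(P,r)$ we have $G'(t)\ge\max\{a,G(t)\}$, and therefore
\[
  \kappa a-[G'(t)-G(t)]\le\min\{a,G(t)\}-g_na .
\]
The right side is nonnegative for all $t\ge\theta_n$. Thus
\[
  \Gamma_\kappa(r;k,P)\le f(a)-\kappa\pi,\qquad f(a):=\int_0^{x_n}\bigl[\min\{a,G(r-x)\}-g_na\bigr]\,dx .
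\]
On $(0,x_n]$, define
\[
  Q_1(x):=\min\{G_2,G(r-x)\},\qquad Q_2(x):=\frac{G(r-x)-g_n}{1-g_n}.
\]
Both are bounded by $G(r-x)$. Both are staircases with at most $n-1$ steps, because $Q_1$ merges the two highest levels of $G$ and $Q_2$ sends the lowest to zero. If $a\le G_2$, then $f(a)\le\kappa\int Q_1$. Also $f(1)=\kappa\int Q_2$. On $[G_2,1]$ the function $f$ is affine, because $G$ takes no value in $(G_2,1)$. So $f(a)\le\kappa\max\{\int Q_1,\int Q_2\}$ for every $a\in[0,1]$. Lemma~\ref{lem:stair} gives $\Gamma_\kappa(r;k,P)\le\kappa\,\psi_{n-2}(\pi,x_n)$.

\emph{Step 2: for all $\kappa\ge0$, we have $E_\kappa(r)\ge-\psi_h(\pi,x_n^+)$, where $h:=\max\{n-2,1\}$.} If $r\le\theta_n$, the null offer has $\Gamma_\kappa=0$. If $\pi=x_1$, so does the offer $(1,\theta_1)$. We may therefore assume that $\pi=G_jx_j>0$ for some $j\ge2$ and that $x_1<\pi$.

Write $\ell(x):=b(r)-b(r-x)$. It suffices to find a lottery over offers under which $G'_k(r-P)$ has mean $\pi$ and $\ell(r-P)$ has mean at most $\psi_h(\pi,x_n)$. Let $S(x):=\min\{G'_2,G'(r-x)\}$. We have $d_i\le G'_i-G_j$ for $2\le i\le j$, and $d_1=0\le G'_2-G_j$. Hence
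\begin{equation}\label{eq:ell}
  \ell(x)\le\int_0^x[S(t)-G_j]\,dt\qquad(0\le x\le x_j).
\end{equation}
Let $k$ be the smallest index with $G'_kx_k\ge\pi$, so that $2\le k\le j$. Put $x^*:=\pi/G'_k$. Then $x_{k-1}<x^*\le x_k$, so $(k,r-x^*)$ is an offer, and it earns exactly $\pi$ under $g'$.

\emph{Case A: $k<n$, or $n=2$, or $x_{n-1}\le0$.} Use this offer. Let $Q$ equal $S$ on $(0,x^*]$, equal $G_j$ on $(x^*,x_j]$, and vanish beyond $x_j$. By the choice of $k$, we have $xQ(x)\le\pi$. On $(0,x^*]$, the function $S$ takes at most $n-2$ values if $k<n$, and one value in the other two situations. So $Q$ has at most $h+1$ steps. By \eqref{eq:ell} and Lemma~\ref{lem:stair}, $\ell(x^*)\le\int Q-\pi\le\psi_h(\pi,x_n)$.

\emph{Case B: $k=n\ge3$ and $x_{n-1}>0$.} Here $j=n$, so $\pi=G_nx_n$. Put $y:=x_{n-1}$, $a:=G'_{n-1}$ and $\delta:=\pi-ay>0$. Under $g'$, the offer $(n,\theta_n)$ earns $\pi+d_nx_n$ and the offer $(n-1,\theta_{n-1})$ earns $\pi-\delta$. Use the first with probability $\delta/(\delta+d_nx_n)$ and the second otherwise. Mean earnings are then $\pi$, and the mean of $\ell$ is
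\[
  \ell(y)+\frac{\delta d_n}{\delta+d_nx_n}\,(x_n-y).
\]
The fraction increases in $d_n$. Moreover $d_n\le a-G_n$ and $\delta+(a-G_n)x_n=a(x_n-y)$. The mean of $\ell$ is therefore at most $\ell(y)+(a-G_n)(\pi/a-y)$.

Let $Q$ equal $S$ on $(0,y]$, equal $a$ on $(y,\pi/a]$, and equal $G_n$ on $(\pi/a,x_n]$. By \eqref{eq:ell}, the last bound is at most $\int Q-\pi$. The staircase $Q$ is non-increasing, its values lie among $G'_2,\dots,G'_{n-1},G_n$, and $xQ(x)\le\pi$. It has at most $n-1$ steps, so Lemma~\ref{lem:stair} completes the step.

\emph{Step 3: aggregation.} For every $h$, the function $\psi_h$ is concave and positively homogeneous, since $\psi_h(a,x)=x\psi_h(a/x,1)$ and $\psi_h(\cdot,1)$ is concave. Jensen's inequality and \eqref{eq:bench} give
\[
  \int\psi_h\bigl(\pi(r(s)),(r(s)-\theta_n)^+\bigr)\,ds\le\psi_h(V_g,K_n).
\]
Part~1 now follows from \eqref{eq:wedge} and Steps 1--2.

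In the remaining steps we construct piecewise-linear frontiers. Lemma~\ref{lem:real} and a diagonal argument turn them into the required sequences. Fix $\sigma\in(0,1)$ and let $\varepsilon>0$ be small. For $n\ge3$ put $q:=\sigma^{1/(n-2)}$, so that $\psi_{n-2}(\sigma,1)=(n-2)\sigma(1-q)$. Write $\mathbf 1_n$ for the point mass on type $n$. Every construction has $\bar V=1+\varepsilon$, $K_n\to1$ and $V_g=\sigma$.

\emph{Step 4: the upper bound is sharp for $n\ge3$.} Fix $M\in(0,1-\sigma)$. Let the frontier have slope $1+\varepsilon$ on $[0,1]$ and slope $0$ on $[1,M/\varepsilon]$. Set
\[
  G_i=q^{i-1},\quad\theta_i=1+\varepsilon-q^{n-1-i}\quad(i<n),\qquad G_n=\varepsilon,\quad\theta_n=\varepsilon^2,
\]
and $g'=\varepsilon g+(1-\varepsilon)\mathbf 1_n$. Then $G_i(1+\varepsilon-\theta_i)=\sigma$ for all $i<n$, so $V_g=\sigma$. Since $d_i=(1-\varepsilon)(1-G_i)$, as $\varepsilon\to0$,
\[
  \phiFB=\sum_{i=2}^nd_i\Delta_i\ \to\ \sum_{i=2}^{n-1}(1-q^{i-1})(q^{n-1-i}-q^{n-i})=1-\sigma-\psi_{n-2}(\sigma,1).
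\]
Make the offer $(n,\theta_{n-1})$, whose price is $\varepsilon$, for every unit. Under $g'$ this schedule earns $G'_n(1+\varepsilon-M)$, which tends to $1-M>\sigma$. It provides the incentive $(M/\varepsilon)d_n\Delta_n=M(1-\varepsilon)^3$. Apply Lemma~\ref{lem:real}(iii), let $\varepsilon\to0$, and then let $M\uparrow1-\sigma$. The wedge approaches $\psi_{n-2}(\sigma,1)$.

In this limit $\phi_I$ is at least $1-\sigma$. The cutoff $\phiFB$ is positive, and its limit is at most $(1-\sigma)^2$ because $(n-2)(1-q)\ge1-\sigma$. Letting $\sigma\uparrow1$ proves part~3.

\emph{Step 5: the lower bound is sharp for $n\ge3$.} Let the frontier have slope $r=1+\varepsilon$ on $[0,1]$. Set $\theta_1=r$, and
\[
  \theta_i=r-q^{n-i},\quad G_i=\sigma+(n-i)\varepsilon\quad(i\ge2),\qquad
  G'_i=(1-\varepsilon)q^{i-2}\quad(2\le i<n),\quad G'_n=\sigma .
\]
For small $\varepsilon$, both distributions have full support, FOSD holds, and $V_g=\pi(r)=\sigma$. Every offer other than $(n,\theta_n)$ earns less than $\sigma$ under $g'$. By Lemma~\ref{lem:unit}, $\Pi'(z)\ge V_g$ then forces $B(z)=0$, so $\phi_I=0$. On the other hand,
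\[
  \phiFB=\sum_{i=2}^nd_i\Delta_i\ \to\ q^{n-2}+\sum_{i=3}^nq^{i-2}(q^{n-i}-q^{n-i+1})-\sigma=\psi_{n-2}(\sigma,1).
\]
Apply Lemma~\ref{lem:real}(i)--(ii).

\emph{Step 6: two types.} We give the construction for any $n\ge2$, since it is used again below. Let the frontier have slope $r=1+\varepsilon$ on $[0,1]$. Take any cost levels with $\theta_n=\varepsilon$ and $\theta_{n-1}=r$, any $g$ with $g_n=\sigma$, and $g'=(1-t)g+t\mathbf 1_n$ with $t\in(0,1)$. Then $V_g=\sigma$, and $\rho_i\le\rho_n$ for all $i$. Every offer satisfies $b(P)-b(r)+\rho_nG'_k(r-P)\le0$. Indeed, this is an equality for $k=n$, it is immediate for the null offer, and for $k<n$ it follows from $d_i\le\rho_nG'_k$ for $i\ge k$. Taking $\kappa=\rho_n$ in \eqref{eq:wedge} gives
\[
  \phi_I-\phiFB\le-\rho_n\sigma .
\]
As $t\to1$, the right side tends to $-\sigma(1-\sigma)=-\psi_1(\sigma,1)$. As $t\to0$, both cutoffs tend to zero, since they lie in $[0,b(\theta_1)]$. By Lemma~\ref{lem:real}(i)--(ii), both bounds are sharp for $n=2$.
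\end{proof}

\subsection{Proof of Proposition~\ref{prop:mlr}}\label{app:mlr}
\begin{proof}
If $g'_i/g_i$ is non-decreasing, so are $G'_i/G_i$ and $\rho_i$. Return to Step~2 of Appendix~\ref{app:bounds}, and use the offer $(k,r-x^*)$ in both Case~A and Case~B. On $(r-x^*,r)$, the slope of $b$ is $d_i\le\rho_i\le\rho_k$ for some $i\le k$. Since $G_k\ge G_j\ge\pi/x_n$ and $G'_k=\pi/x^*$, we have $\rho_k\le1-x^*/x_n$. Hence $\ell(x^*)\le x^*(1-x^*/x_n)\le x_n/4$. Thus $E_\kappa(r)\ge-(r-\theta_n)^+/4$ for all $r$ and $\kappa$, and integration gives $\phiFB-\phi_I\le K_n/4$.

The constructions in Steps 4 and~6 have monotone likelihood ratios, so the upper bound remains sharp. Step~6 with $\sigma=1/2$ shows that $1/4$ is optimal.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:fixed}}\label{app:fixed}
\begin{proof}
Write $\Gamma:=\Gamma_{\kappa^*}$. For each $k$ it is affine in $P$, so $E_{\kappa^*}(r)$ is attained at an offer of the form $(j,\theta_j)$ or $(j+1,\theta_j)$. These offers satisfy
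\begin{align}
  \Gamma(r;j,\theta_j)\le\Gamma(r;j+1,\theta_j)&\le0&&\text{if }r\le\theta_j,\label{eq:above}\\
  \Gamma(r;j+1,\theta_j)&\le\Gamma(r;j,\theta_j)&&\text{if }r>\theta_j.\label{eq:below}
\end{align}
The comparisons between offers follow from $G'_j>G'_{j+1}$. The bound by zero in \eqref{eq:above} is immediate for $j=n$. For $j<n$, it follows from \eqref{eq:kstar} when $r\ge\theta_n$, and it extends to $r<\theta_n$ because $\Gamma$ increases in $r$ there.

\emph{Sufficiency.} Condition \eqref{eq:N} says that $\Gamma(r;j,\theta_j)\le0$ for $r>\theta_j$. Together with \eqref{eq:above}--\eqref{eq:below}, it gives $E_{\kappa^*}\le0$. By \eqref{eq:wedge}, $\phi_I\le\phiFB$.

\emph{Necessity.} Suppose \eqref{eq:N} fails at $(j,r_1)$, and let $(k_0,r_0)$ attain \eqref{eq:kstar}. Put
\[
  D_1:=G'_j(r_1-\theta_j)-\pi(r_1),\qquad D_0:=G'_{k_0}(\theta_{k_0-1}-r_0)+\pi(r_0)>0,
\]
and $\ell_1:=b(r_1)-b(\theta_j)$. Then $0\le\ell_1<\kappa^*D_1$, so there is an $a>0$ with $\ell_1/\kappa^*<aD_0<D_1$. Take a frontier with slope $r_1$ on an interval of length $1$ and slope $r_0$ on an interval of length $a$, the larger slope coming first. Offer $(j,\theta_j)$ on the former and $(k_0,\theta_{k_0-1})$ on the latter. Under $g'$ this schedule earns $V_g+D_1-aD_0>V_g$. It provides the incentive $\phiFB+a\kappa^*D_0-\ell_1>\phiFB$. Lemma~\ref{lem:real}(i) and (iii) give a binary-state problem with mutual-information cost in which $\phi_I>\phiFB$.
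\end{proof}

\subsection{Proof of Proposition~\ref{prop:dist}}\label{app:dist}
\begin{proof}
By Proposition~\ref{prop:fixed}, we must show that \eqref{eq:D} holds if and only if \eqref{eq:N} holds for every $\theta$.

\emph{Step 1: a formula for $L_{lj}$.} Fix $l\le j$, and for $a\ge G_j$ define
\[
  N(a):=\int_0^1\min\{d_i:\ l\le i\le j,\ xG_i\le a\}\,dx .
\]
Call $i\in\{l,\dots,j\}$ a \emph{record} if $d_i\le d_{i'}$ whenever $i\le i'\le j$. List the records as $i_1<\dots<i_p=j$, so that $d_{i_1}\le\dots\le d_{i_p}$. For each $x$, the admissible indices form an interval ending at $j$, and the minimum is attained at the first admissible record. Hence
\begin{equation}\label{eq:records}
  N(a)=\sum_{u=1}^pd_{i_u}(\xi_u-\xi_{u-1}),\qquad \xi_0:=0,\quad\xi_u:=\min\{1,a/G_{i_u}\}.
\end{equation}
So $N$ is affine between consecutive values $G_{i_u}$, and constant for $a\ge G_{i_1}$. For a record $i$ we have $N(G_i)=L_{li}$, because $i$ is admissible for every $x\le1$ and later indices cannot lower the minimum.

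\emph{Step 2: if $\kappa\ge0$ and $\kappa d_i\le L_{li}$ for $l\le i\le j$, then $\Gamma_\kappa(r;j,\theta_j)\le0$ for $\theta_j<r\le\theta_{l-1}$.} Put $a:=\pi(r)/(r-\theta_j)\ge G_j$. For almost every $x\in(0,1)$, the point $r-x(r-\theta_j)$ lies in some $(\theta_i,\theta_{i-1})$ with $l\le i\le j$. The slope of $b$ there is $d_i$, and $xG_i\le a$ by the definition of $\pi$. Therefore
\[
  b(r)-b(\theta_j)\ge(r-\theta_j)N(a).
\]
It remains to show that $N(a)\ge\kappa(G'_j-a)$ for all $a\ge G_j$. The right side is affine and non-increasing, so by Step~1 it suffices to check $a=G_i$ for records $i$. There, $N(G_i)=L_{li}\ge\kappa d_i\ge\kappa(G'_j-G_i)$.

\emph{Step 3: sufficiency.} Assume \eqref{eq:D} and fix $\theta$. Write $\Gamma:=\Gamma_{\kappa^*}$, and let $(k_0,r_0)$ attain \eqref{eq:kstar}. Then $r_0<\theta_{k_0-1}$, and the average slope of $b$ on $(r_0,\theta_{k_0-1})$ is at least $\kappa^*G'_{k_0}$. So there is a $k\ge k_0$ with $r_0<\theta_{k-1}$ and $d_k\ge\kappa^*G'_{k_0}\ge\kappa^*G'_k$. Thus $\kappa^*\le\rho_k$. By \eqref{eq:D} and Step~2, applied with $l=1$ and with $l=k$, we have $\Gamma(r;j,\theta_j)\le0$ in two cases:
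\begin{enumerate}[label=(\alph*)]
  \item $j<k$ and $r>\theta_j$;
  \item $j\ge k$ and $\theta_j<r\le\theta_{k-1}$.
\end{enumerate}
The remaining case is $j\ge k$ and $r>\theta_{k-1}$. By (b) or \eqref{eq:above},
\[
  \Gamma(r_0;j,\theta_j)\le0=\Gamma(r_0;k_0,\theta_{k_0-1}).
\]
The difference $\Gamma(r;j,\theta_j)-\Gamma(r;k_0,\theta_{k_0-1})$ is affine in $r$, with slope $\kappa^*(G'_j-G'_{k_0})\le0$. Since $r>r_0$, we get $\Gamma(r;j,\theta_j)\le\Gamma(r;k_0,\theta_{k_0-1})$. If $r\le\theta_{k_0-1}$, the right side is nonpositive by \eqref{eq:above}. Otherwise it is nonpositive by \eqref{eq:below} and (a), since $k_0-1<k$. This proves \eqref{eq:N}.

\emph{Step 4: necessity.} Suppose $\rho_kd_j>L_{lj}$, where $l=1$ if $j<k$ and $l=k$ if $j\ge k$. Use the records of $\{l,\dots,j\}$. Set $x^0_{l-1}:=0$. For $i\ge l$, set $x^0_i:=G_j/G_i$ if $i$ is a record and $x^0_i:=x^0_{i-1}$ otherwise. Then $x^0_i=1$ for $i\ge j$, and $G_ix^0_i\le G_j$ for all $i\ge l$. By \eqref{eq:records}, $\sum_{i=l}^jd_i(x^0_i-x^0_{i-1})=L_{lj}$.

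For small $\varepsilon>0$, define strictly decreasing positive cost levels $\theta_i:=2-x_i$, where
\[
  x_i:=x^0_i+i\varepsilon^2+\varepsilon\,\mathbf 1\{i\ge k\}\quad(i\ge l),\qquad x_i:=(i-l)/\varepsilon\quad(i<l).
\]
At $r=2$, as $\varepsilon\to0$,
\[
  b(r)-b(\theta_j)\to L_{lj},\qquad \pi(r)\to G_j,\qquad G'_j(r-\theta_j)-\pi(r)\to d_j .
\]
If $j<k$, then $\Delta_k\ge\varepsilon$ and $\theta_k-\theta_n\le n\varepsilon^2$. If $j\ge k$, then $\Delta_k\ge1/\varepsilon$ and $\theta_k-\theta_n\le2$. In both cases, evaluating \eqref{eq:kstar} at $(k,\theta_k)$ and using $\pi(\theta_k)\le\theta_k-\theta_n$ gives
\[
  \kappa^*\ge\frac{d_k\Delta_k}{G'_k\Delta_k+\theta_k-\theta_n}\ \to\ \rho_k .
\]
Hence \eqref{eq:N} fails at $(j,2)$ for small $\varepsilon$.

\emph{Step 5: two and three types.} The inequalities in \eqref{eq:D} with $j=1$ or $j=k$ always hold, because $d_1=0$ and $L_{kk}=d_k$. This settles $n=2$. Those with $j=k+1$ also hold, because $L_{k,k+1}\ge\min\{d_k,d_{k+1}\}\ge d_kd_{k+1}/G'_k$. For $n=3$, only $k=3$, $j=2$ remains, and it reads $\rho_3d_2\le L_{12}=g_1d_2$. It fails exactly when $d_2>0$ and $\rho_3>g_1$, which is \eqref{eq:three}.
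\end{proof}

\newpage
\end{document}
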